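\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Geometry of midpoint methods on coadjoint orbits}
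\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spherical midpoint method of McLachlan, Modin, and Verdier is a symplectic discretization of Hamiltonian systems on $(S^2)^n$.
It has the form $W-w=hX_H(m(w,W))$, where $m(w,W)$ is a point of the phase space.
We characterize all phase spaces that carry a symplectic method of this form.
Up to linear maps, the compact ones are exactly the coadjoint orbits of compact Lie groups.
On every such orbit, symmetric or not, we give a self-adjoint method by an explicit equation with as many unknowns as the orbit has dimensions.

We also extend the intertwining theorem for the Hopf map to all orbits of the classical compact groups, and show that the reduced method is the classical midpoint method precisely on Hermitian symmetric orbits.
Finally, we extend the methods to all non-antipodal pairs of points and find, in every invariant norm, the optimal bound on $\|W-w\|$.
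\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The classical Heisenberg chain for spins with $N$ levels is
\begin{equation}
	\dot w_k=[w_{k-1}+w_{k+1},w_k],\qquad w_k\in\mathfrak{su}(N).
\end{equation}
Each $w_k$ keeps its spectrum, so the phase space is a product of flag manifolds.
The chain is an instance of a \emph{Lie--Poisson system}
\begin{equation}\label{eq:LP}
	\dot w=X_H(w)=[\nabla H(w),w],\qquad w\in\Orb\subset\g,
\end{equation}
where $\Orb$ is a coadjoint orbit of a compact Lie group with Lie algebra $\g\simeq\g^*$.
The $N$-dimensional rigid body and the matrix models of two-dimensional ideal fluids are of the same kind.

For $\Orb=(S^2)^n$, McLachlan, Modin, and Verdier \cite{MMV14,MMV17} found that the \emph{spherical midpoint method}
\begin{equation}\label{eq:spherical}
	W-w=hX_H\big(m(w,W)\big),\qquad m(w,W)_k=\frac{w_k+W_k}{|w_k+W_k|},
\end{equation}
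is symplectic.
It evaluates the vector field once, at a point of the phase space, and has no auxiliary variables.
The main theorem of \cite{MMV16} explains the symplecticity: if $H$ is extended to be constant on rays, then the Hopf map intertwines the classical midpoint methods on $\HH^n$ and $\RR^{3n}$, and the latter is \eqref{eq:spherical}.
That argument is specific to two-spheres.
In this paper we find out how far the method and the theorem extend.

Symplectic integrators for \eqref{eq:LP} are known.
They include generating function methods \cite{GM88}, collective methods \cite{MMV14c,Da22}, and isospectral Runge--Kutta methods \cite{MV20,SV24}, among which Viviani's isospectral midpoint method \cite{Vi20} is closest to \eqref{eq:spherical}.
These evaluate $\nabla H$ away from $\Orb$, so they depend on how $H$ is extended, and they have more than $\dim\Orb$ unknowns.

Constructions of the form \eqref{eq:spherical} are known on symmetric spaces.
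\v{S}evera \cite{Se99} described \eqref{eq:spherical} on $S^2$ in terms of generating functions and outlined its analogue on any symplectic symmetric space; see also \cite{RO04}.
For Hermitian symmetric spaces of compact type, Bimmermann \cite{Bi24} gave an explicit global form of the underlying symplectomorphism.
Karasev \cite{Ka02} replaced the geodesic symmetries by symplectic reflections, which exist on every symplectic manifold.
Such constructions are instances of Weinstein's Lagrangian neighbourhood theorem \cite{We71}.
Indeed, once the problem is phrased as in Lemma~\ref{lem:chord}, the equivariant form of that theorem gives the bare existence of a method on compact orbits.
It gives no formula, no converse, and no bound on the step.
We supply these in three parts.

First, in Section~\ref{sec:symplectic}, we consider an arbitrary symplectic manifold lying in a vector space, with no symmetry assumed.
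We prove that it carries a symplectic method $W-w=hX_H(m(w,W))$ if and only if the Hamiltonian vector fields of the linear functions preserve an affine connection (Theorem~\ref{thm:existence}).
The compact manifolds with this property are exactly the linear images of coadjoint orbits of compact groups.
For noncompact groups, some orbits have such a method and some do not.

Second, in Section~\ref{sec:poisson}, we give an explicit method on every orbit of every compact connected group (Theorem~\ref{thm:explicit}).
The missing geodesic symmetry is replaced by a short product of Thimm flows \cite{Th81,GS83}; for matrices with $p$ distinct eigenvalues there are $\lceil\log_2p\rceil$ factors.
We then prove that $m$ can be a function of $w+W$ only if the orbit is Hermitian symmetric, and that the self-adjoint method is unique in that case (Theorem~\ref{thm:symmetric}).
In particular, this characterizes \eqref{eq:spherical}.
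Theorem~\ref{thm:intertwining} extends the main theorem of \cite{MMV16} to all orbits of the orthogonal, unitary, and compact symplectic groups and their products.

Third, in Section~\ref{sec:kahler}, we treat long steps.
Mart\'inez Torres \cite{MT20} has identified dense open subsets of compact coadjoint orbits with domains in cotangent bundles, and we do not claim such an identification for $\Orb\times\Orb$ as new.
We show that \emph{every} method, including the explicit one, extends from nearby pairs to all non-antipodal pairs.
We also find the largest $\delta$ such that a method can be defined for all $\|W-w\|<\delta$ (Theorem~\ref{thm:global}).
For $\mathfrak{su}(N)$ with the operator norm, $\delta$ is the smallest gap between distinct eigenvalues.

Our explicit formula is for the equation that determines the point $m(w,W)$, not for that point itself, and it applies to short steps.
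The extension to long steps is defined by a flow.

A few conventions are used throughout.
Hamiltonian vector fields are defined by $\iota_{X_H}\omega=\ud H$.
A map \emph{intertwines} two vector fields if its derivative takes one to the other.
The diagonal of $M\times M$ is $\Delta$, the two projections are $\pr_1$ and $\pr_2$, and $\kappa(w,W)=(W,w)$.

\subsection{Means and midpoint methods}

Let $M$ be a connected, injectively immersed submanifold of positive dimension in a finite-dimensional real vector space $V$.
Let $\omega$ be any symplectic form on $M$.

\begin{definition}\label{def:mean}
	A \textbf{mean} on $M$ is a smooth map $m\colon U\to M$, defined on a connected open neighbourhood $U$ of $\Delta$, such that $m(w,w)=w$, $W-w\in T_{m(w,W)}M$, and the \textbf{chord map}
	\begin{equation}
		\chi\colon U\to TM,\qquad \chi(w,W)=\big(m(w,W),W-w\big),
	\end{equation}
	is a diffeomorphism onto an open set.
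	The mean is \textbf{symmetric} if $m\circ\kappa=m$.
\end{definition}

\begin{definition}\label{def:method}
	The \textbf{midpoint method} of a mean $m$, for a vector field $X$ on $M$ and a time step $h$, is given by
	\begin{equation}\label{eq:method}
		W-w=hX\big(m(w,W)\big).
	\end{equation}
	The mean is \textbf{symplectic} if, for every $X=X_H$ and every $h$, each smooth local solution $w\mapsto W$ of \eqref{eq:method} is a symplectic map.
\end{definition}

The tangency condition in Definition~\ref{def:mean} keeps \eqref{eq:method} from being overdetermined.
The condition on $\chi$ only restricts the size of $U$, because $\chi$ maps $\Delta$ onto the zero section and its derivative there, $(a,b)\mapsto(\ud m(a,b),b-a)$, is invertible.

The solution set of \eqref{eq:method} is the preimage under $\chi$ of the graph of $hX$.
For $w$ in a compact set and small $h$ we therefore get a map $\Phi_m(hX)\colon w\mapsto W$ close to the identity.
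It preserves the equilibria and the linear first integrals of $X$.
If $m$ is symmetric, then the method is self-adjoint, and hence of order at least two.

\section{Symplectic and affine geometry}\label{sec:symplectic}

In this section we describe all symplectic means and decide when they exist.
We give $M\times M$ the symplectic form $\Omega=\pr_2^*\omega-\pr_1^*\omega$.
We give $TM$ the one-form $\lambda_{(x,v)}=\omega_x(v,\ud x)$, which is the canonical one-form under $v\mapsto\iota_v\omega$.
For $\ell\in V^*$, put
\begin{equation}
	J(w,W)=W-w,\qquad J_\ell=\ell\circ J,\qquad Y_\ell=(X_\ell,X_\ell),
\end{equation}
and let $X_\ell^T$ be the tangent lift of $X_\ell$ to $TM$.
This lift preserves $\lambda$, and $\lambda(X_\ell^T)=-\ell(v)$.
Thus
\begin{equation}\label{eq:momenta}
	\iota_{Y_\ell}\Omega=\ud J_\ell,\qquad \iota_{X^T_\ell}\ud\lambda=\ud\big(\ell(v)\big).
\end{equation}

\subsection{Intertwining by the chord map}

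\begin{lemma}\label{lem:chord}
	A mean is symplectic if and only if $\chi^*\ud\lambda=\Omega$.
	In that case $\chi$ intertwines $Y_\ell$ and $X_\ell^T$, and so $m$ intertwines $Y_\ell$ and $X_\ell$, for every $\ell\in V^*$.
\end{lemma}

\begin{proof}
	Put $\Omega'=\chi^*\ud\lambda$.
	The graph of $hX_H$ is Lagrangian for $\ud\lambda$.
	If $\Omega'=\Omega$, then $\Omega$ vanishes on the solution set of \eqref{eq:method}, so the mean is symplectic.

	Conversely, let $m$ be symplectic and $p\in U$.
	Let $\Lambda\subset T_pU$ be Lagrangian for $\Omega'$ and transverse to both $\ker\ud m$ and $\ker\ud\pr_1$.
	By choosing the 2-jet of $H$ at $m(p)$, we can make the graph of $X_H$ pass through $\chi(p)$ with tangent space $\ud\chi(\Lambda)$.
	Near $p$, the solution set of \eqref{eq:method} with $h=1$ is then the graph of a smooth map.
	Hence $\Omega|_\Lambda=0$.

	Every subspace of half dimension has a Lagrangian complement.
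	Indeed, in a suitable symplectic basis it is spanned by $e_i,f_i$ for $i\le k$ and $e_j$ for $j>2k$, and then the vectors $e_i+e_{k+i}$, $f_i-f_{k+i}$, and $f_j$ span such a complement.
	Since the Lagrangian Grassmannian is connected and real analytic, each of our two transversality conditions holds on a dense open set.
	So $\Omega$ vanishes on all $\Omega'$-Lagrangian subspaces, and $\Omega'(a,b)=0$ implies $\Omega(a,b)=0$.
	Every vector is thus an eigenvector of $\Omega'^{-1}\Omega$, which gives $\Omega=c\,\Omega'$ for a function $c$.
	From $\ud c\wedge\Omega'=0$ and $\dim U\ge4$ we see that $c$ is constant.
	On $\Delta$, both forms take the value $\omega(b,a)$ on the pair of vectors $(0,b)$, $(a,a)$, so $c=1$.

	The last statement follows from \eqref{eq:momenta}, since $\chi$ pulls back $\ell(v)$ to $J_\ell$.
\end{proof}

Equivariance is therefore a consequence of symplecticity.
To construct means we use the following objects.

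\begin{definition}
	A one-form $\theta$ on a connected open neighbourhood of $\Delta$ is \textbf{admissible} if $\ud\theta=\Omega$, if $\theta$ vanishes at each point of $\Delta$, and if $\mathcal L_{Y_\ell}\theta=0$ for all $\ell\in V^*$.
	Its \textbf{Liouville field} $E$ is defined by $\iota_E\Omega=\theta$.
	Its \textbf{basin} is the set of points whose backward trajectory under $E$ converges to a point of $\Delta$.
\end{definition}

We need a theorem of Bursztyn, Lima, and Meinrenken \cite{BLM19}, in the form given in \cite[Theorem~3.2]{Me21}.
Let $N$ be a closed submanifold, and let $E$ be a vector field that vanishes on $N$ and whose linearization induces the identity on the normal bundle.
The theorem states that there is a tubular neighbourhood embedding, defined on a star-shaped open neighbourhood of the zero section of the normal bundle, that intertwines the Euler vector field and $E$.
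It induces the identity on the normal bundle, and its image consists of all points whose backward trajectory converges to a point of $N$.
We apply it as in Meinrenken's proof of Weinstein's theorem \cite[\S4.1]{Me21}.

\begin{lemma}\label{lem:liouville}
	\begin{enumerate}
		\item If $m$ is a symplectic mean, then $\theta_m=\chi^*\lambda$ is admissible, and it determines $m$ near $\Delta$.
		If $m$ is symmetric, then $\kappa^*\theta_m=-\theta_m$.
		\item If $\theta$ is admissible, then $E(J)=J$, and on the basin there is a symplectic mean $m$ with $\theta_m=\theta$.
		If $\kappa^*\theta=-\theta$, then $m$ is symmetric.
		\item Near $\Delta$, two admissible forms differ by $\ud f$, where $f|_\Delta=0$ and $Y_\ell f=0$ for all $\ell$.
		If both forms are odd under $\kappa$, then so is $f$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) Admissibility follows from Lemma~\ref{lem:chord}.
	The chord map intertwines $E$ and the Euler field of $TM$.
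	So for $p$ near $\Delta$ the backward trajectory of $p$ converges to $(m(p),m(p))$, which determines $m(p)$.
	The last claim is clear from $\theta_m=\omega(W-w,\ud m)$.

	(2) By Cartan's formula, $J_\ell+\theta(Y_\ell)$ is constant, and it vanishes on $\Delta$.
	Hence
	\begin{equation}
		E(J_\ell)=\Omega(Y_\ell,E)=-\theta(Y_\ell)=J_\ell .
	\end{equation}
	The field $E$ vanishes on $\Delta$ and the forms $\ud J_\ell$ span the conormal bundle of $\Delta$, so the theorem quoted above applies.
	Identify the normal bundle with $TM$ by $(a,b)\mapsto b-a$, and let $\psi$ be the resulting embedding onto the basin.

	The map $J\circ\psi$ is smooth and fibrewise homogeneous of degree one, so it equals its linear part: $J(\psi(x,v))=v$.
	Since $\mathcal L_E\theta=\theta$, the form $\psi^*\theta$ is also homogeneous of degree one.
	It vanishes at the points of the zero section, so $\psi^*\theta=B_x(v,\ud x)$ for a field $B$ of bilinear forms.
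	Evaluating $\ud\psi^*\theta=\psi^*\Omega$ along the zero section gives $B(b,a)=\Omega((0,b),(a,a))=\omega(b,a)$.
	Thus $\psi^*\theta=\lambda$, and $\psi^{-1}$ is the chord map of a symplectic mean.
	If $\theta$ is odd, then $E$ is invariant under $\kappa$.
	The backward trajectories of $p$ and $\kappa(p)$ then have the same limit, so $m$ is symmetric.

	(3) The difference is closed and vanishes on $\Delta$.
	On a tubular neighbourhood it is therefore $\ud f$ with $f|_\Delta=0$.
	The function $Y_\ell f$ has zero differential and vanishes on $\Delta$.
	In the odd case the same is true of $f+f\circ\kappa$.
\end{proof}

\subsection{Existence and rigidity}

\begin{theorem}\label{thm:existence}
	The following are equivalent:
	\begin{enumerate}
		\item $M$ has a symplectic mean.
		\item $M$ has a symmetric symplectic mean.
		\item $M$ has an affine connection that is preserved by $X_\ell$ for every $\ell\in V^*$.
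	\end{enumerate}
	In particular, a coadjoint orbit of a connected Lie group has a symplectic mean if and only if it has an invariant affine connection.
\end{theorem}

\begin{proof}
	(1)$\Rightarrow$(2).
	Apply Lemma~\ref{lem:liouville} to the admissible form $\frac12(\theta_m-\kappa^*\theta_m)$.

	(2)$\Rightarrow$(3).
	By symmetry we can write, for small $v\in T_xM$,
	\begin{equation}\label{eq:chart}
		\chi^{-1}(x,2v)=\big(e_x(-v),e_x(v)\big).
	\end{equation}
	Then $e_x(0)=x$ and $e_x(v)-e_x(-v)=2v$, so $\ud e_x(0)=\id$.
	Thus $e_x$ is a chart around $x$ that depends smoothly on $x$.
	For a vector field $X$, define $\nabla X(x)$ to be its Jacobian at $0$ in this chart.
	This is an affine connection.
	By Lemma~\ref{lem:chord}, the local flow $\varphi$ of $X_\ell$ satisfies $\varphi\circ e_x=e_{\varphi(x)}\circ\ud\varphi(x)$, so it preserves $\nabla$.

	(3)$\Rightarrow$(1).
	Using the exponential map of the connection, define near $\Delta$
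	\begin{equation}
		c_t(w,W)=\big(w,\exp_w(t\exp_w^{-1}W)\big),\qquad
		\theta=\int_0^1\Omega(\partial_tc_t,\ud c_t\,\cdot\,)\,\ud t .
	\end{equation}
	The homotopy formula gives $\ud\theta=c_1^*\Omega-c_0^*\Omega=\Omega$.
	On $\Delta$ we have $\partial_tc_t=0$, so $\theta=0$ there.
	The local flow of $Y_\ell$ preserves $\Omega$ and commutes with $c_t$, so it preserves $\theta$.
	Hence $\theta$ is admissible, and Lemma~\ref{lem:liouville} gives a mean.
\end{proof}

Recall that a vector field preserving an affine connection on a connected manifold is determined by its 1-jet at one point \cite[Chapter~VI]{KN}.

\begin{corollary}\label{cor:rigidity}
	If $M$ has a symplectic mean, then a linear map takes an open subset of a coadjoint orbit of some finite-dimensional Lie group symplectomorphically onto $M$.
	A compact $M$ has a symplectic mean if and only if a linear map takes a coadjoint orbit of a compact connected group symplectomorphically onto $M$.
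\end{corollary}

\begin{proof}
	Let $\g\subset C^\infty(M)$ be the Lie algebra that the linear functions generate under the Poisson bracket.
	Its Hamiltonian vector fields preserve a connection.
	An element of $\g$ is therefore determined by its 2-jet at one point, and $\dim\g<\infty$.
	The evaluation map $j\colon M\to\g^*$ is Poisson.
	Followed by the transpose $\g^*\to V$ of the restriction map, it gives the inclusion of $M$, so it is an injective immersion.
	The fields $X_F$, $F\in\g$, span $TM$, and $j$ intertwines them with the generators of the coadjoint action.
	Hence $j$ is a symplectomorphism onto an open subset of one orbit.

	If $M$ is compact, then the $L^2$ product for the Liouville measure is an invariant inner product on $\g$.
	So $\g$ is the Lie algebra of a compact connected group, and $j(M)$, being open and compact, is the whole orbit.
	Conversely, an orbit of a compact group has an invariant metric, whose Levi-Civita connection satisfies condition~(3).
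\end{proof}

Thus the only closed surfaces with a symplectic midpoint method are ellipsoids.
A torus has none, however it is embedded.

\begin{example}
	If the isotropy algebra of a coadjoint orbit has a complement that is invariant under the isotropy group, then the orbit has an invariant connection \cite[Chapter~X]{KN}, and so a symplectic mean.
	This covers the semisimple orbits of real semisimple groups.
	(Invariant connections on orbits of reductive algebraic groups are studied in \cite{PT01}.)

	On the other hand, the functions $1,q,q^2,q^3,p$ on $T^*\RR$ span a nilpotent Lie algebra and embed $T^*\RR$ as one of its coadjoint orbits.
	The field $X_{q^3}$ is nonzero but has zero 1-jet at the origin.
	This orbit therefore has no symplectic mean.
\end{example}

The mean in \eqref{eq:spherical} depends only on $w+W$.
The next result shows that this forces the structure of a symmetric space.

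\begin{proposition}\label{pro:symmetric}
	Suppose that $M$ has a symplectic mean of the form $m(w,W)=R\big(\frac{w+W}2\big)$, where $R$ is a smooth map from a neighbourhood of $M$ in $V$ to $M$.
	Let $\mathfrak a$ be the Lie algebra generated by the fields $X_\ell$, and let $\mathfrak h$ be the subalgebra of fields vanishing at a given point $x$.
	Then $\mathfrak a=\mathfrak h\oplus\mathfrak m$ with $[\mathfrak h,\mathfrak m]\subset\mathfrak m$ and $[\mathfrak m,\mathfrak m]\subset\mathfrak h$.
\end{proposition}

\begin{proof}
	The mean is symmetric near $\Delta$, so we can work in the chart $e=e_x$ of \eqref{eq:chart}.
	Let $\mathfrak m$ consist of the elements of $\mathfrak a$ whose Jacobian vanishes at $0$.
	Then $[\mathfrak m,\mathfrak m]\subset\mathfrak h$.
	By Lemma~\ref{lem:chord} the elements of $\mathfrak h$ are linear in this chart, so $[\mathfrak h,\mathfrak m]\subset\mathfrak m$.
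	An element of $\mathfrak h\cap\mathfrak m$ has zero 1-jet and is therefore zero.

	It remains to show that the values of $\mathfrak m$ at $x$ fill $T_xM$.
	The fibres of $m$ are Lagrangian, so $e^*\omega$ is invariant under $v\mapsto-v$.
	Its coefficients thus have zero derivative at $0$.
	The map $P=\ud R(x)$ is a projection of $V$ onto $T_xM$.
	Differentiating $R\big(\frac12(e(v)+e(-v))\big)=x$ twice at $v=0$ gives $P\circ\ud^2e(0)=0$.
	Now let $\alpha\in T_x^*M$ be arbitrary and put $\ell=\alpha\circ P$.
	At $0$, the function $\ell\circ e$ has differential $\alpha$ and zero Hessian.
	So $X_\ell\in\mathfrak m$, and $X_\ell(x)$ is arbitrary.
\end{proof}

\section{Poisson geometry of compact orbits}\label{sec:poisson}

From now on $G$ is a compact connected Lie group, and $\g^*\simeq\g$ through an invariant inner product $\pair\cdot\cdot$.
We take $V=\g$ and $M=\Orb=\Ad_Go$, and write $Y_\xi$ and $J_\xi$ when $\ell=\pair\xi\cdot$.
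The stabilizer $K$ of $o$ is connected.
Its Lie algebra $\kk$ contains $o$, and $T_o\Orb=\kk^\perp$.
The symplectic form belonging to \eqref{eq:LP} is $\omega_w([\xi,w],[\eta,w])=\pair w{[\xi,\eta]}$.
If we write locally $w=\Ad_go$, the Maurer--Cartan equation gives
\begin{equation}\label{eq:KKS}
	\omega=-\ud\pair o{g^{-1}\ud g}.
\end{equation}

Let $\rho$ be the nearest point projection of an invariant tubular neighbourhood onto $\Orb$.
It is equivariant, and $\rho^{-1}(o)$ is a neighbourhood of $o$ in $\kk$.
Its fibres play the role of the rays in \cite{MMV16}.
For any function $F$ on $\g$ we have $\pair{X_F(y)}\eta=-\ud F([\eta,y])$, so equivariance of $\rho$ gives
\begin{equation}\label{eq:rays}
	X_{H\circ\rho}=X_H\circ\rho,\qquad H\in C^\infty(\Orb).
\end{equation}

\subsection{An explicit method}

\begin{definition}
	A \textbf{reflection} is a $K$-equivariant symplectic map $s$, from a $K$-invariant neighbourhood of $o$ in $\Orb$ to $\Orb$, such that $s(o)=o$, $\ud s(o)=-\id$, and $s\circ s=\id$ near $o$.
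	For $x=\Ad_go$ we put $s_x=\Ad_g\circ s\circ\Ad_g^{-1}$.
\end{definition}

The passage from reflections to midpoints is the one used in \cite{Se99,Ka02}.
Equivariance makes the chord tangent to the orbit even when $s$ is nonlinear.

\begin{lemma}\label{lem:reflection}
	If $s$ is a reflection, then $m(w,s_x(w))=x$ defines a symmetric symplectic mean near $\Delta$.
\end{lemma}

\begin{proof}
	The map $(x,w)\mapsto(w,s_x(w))$ is equivariant and is the identity on $\Delta$.
	Its derivative there is $(a,b)\mapsto(b,2a-b)$.
	It is therefore a diffeomorphism onto a neighbourhood of $\Delta$ when $w$ is restricted to a small geodesic ball around $x$.
	So $m$ is well defined and equivariant, and it is symmetric near $\Delta$ because $s_x$ is an involution.

	The fibre $m^{-1}(x)$ is the graph of $s_x$, so it is connected and Lagrangian.
	If $[\xi,x]=0$, then $Y_\xi$ is tangent to this fibre.
	By \eqref{eq:momenta}, $J_\xi$ is constant on the fibre, and it vanishes at $(x,x)$.
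	Thus $W-w$ is orthogonal to the centralizer of $x$, which means that $W-w\in T_x\Orb$.
	So $m$ is a mean near $\Delta$.

	The forms $\Omega$ and $\chi^*\ud\lambda$ both vanish on the fibres of $m$.
	By equivariance and \eqref{eq:momenta}, both have contraction $\ud J_\xi$ with $Y_\xi$.
	The fields $Y_\xi$ and the tangents to the fibres span each tangent space, so the two forms agree.
	Now apply Lemma~\ref{lem:chord}.
\end{proof}

We next construct a reflection.
Choose a maximal torus with Lie algebra $\mathfrak t\ni o$, and simple roots for which $o$ is dominant.
We regard roots $\alpha$ as real linear forms, so that $\ad\xi$ has the eigenvalues $\ii\alpha(\xi)$ for $\xi\in\mathfrak t$.
Define $\zeta_o\in\mathfrak t\cap[\g,\g]$ by setting, for each simple root, $\alpha(\zeta_o)=1$ if $\alpha(o)>0$ and $\alpha(\zeta_o)=0$ otherwise.
This gives a grading
\begin{equation}
	\g_\CC=\bigoplus_{j\in\mathbf Z}\g_j,\qquad \ad\zeta_o=\ii j\ \text{ on }\g_j,\qquad \g_0=\kk_\CC .
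\end{equation}
Since $K$ fixes $\zeta_o$, there is an equivariant map $\zeta$, defined near $\Orb$, with
\begin{equation}
	\zeta(y)=\Ad_g\zeta_o\quad\text{whenever}\quad\rho(y)=\Ad_go .
\end{equation}

Let $r$ be the least integer such that $\g_j=0$ for all $j\ge2^r$.
For $1\le a\le r$, let $P_a$ be the orthogonal projection of $\g$ onto the subalgebra
\begin{equation}
	\kk_a=\g\cap\bigoplus_{2^a\mid j}\g_j .
\end{equation}
Thus $\kk_1\supset\dots\supset\kk_r=\kk$.
For $w$ near $o$, define
\begin{equation}\label{eq:tau}
	\tau_a^t(w)=\Ad_{\exp(t\,\zeta(P_aw))}w .
\end{equation}
These are the flows of Thimm and of Guillemin and Sternberg \cite{Th81,GS83} for this chain of subalgebras.
The choice of the chain and of the times below is what produces a reflection.

\begin{lemma}\label{lem:thimm}
	Put $t_a=\pi/2^a$ for $a<r$ and $t_r=\pi/2^{r-1}$.
	Then
	\begin{equation}\label{eq:s}
		s=\tau_1^{t_1}\circ\dots\circ\tau_r^{t_r}
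	\end{equation}
	is a reflection.
\end{lemma}

\begin{proof}
	The invariant function $f(y)=\pair{\zeta(y)}y$ has gradient $\zeta$.
	It suffices to check this at $y\in\kk$ near $o$.
	There $\ud f=\pair{\zeta_o}\cdot$ on $\kk$, and $\ud f=0$ on $\kk^\perp=[\kk^\perp,y]$.
	Note also that $[\zeta(y),y]=0$.

	The subalgebra $\kk_a$ is the fixed set of $\Ad_{\exp(2\pi\zeta_o/2^a)}$.
	By equivariance, $y\in\kk_a$ implies $\zeta(y)\in\kk_a$.
	Hence $f_a=f\circ P_a$ has gradient $\zeta(P_aw)$.
	Along its Hamiltonian flow,
	\begin{equation}
		P_a\dot w=P_a[\zeta(P_aw),w]=[\zeta(P_aw),P_aw]=0,
	\end{equation}
	so this flow is \eqref{eq:tau}.
	In particular, $\tau_a^t$ is symplectic on $\Orb$.
	It is $K$-equivariant and fixes $o$, and $\tau_a^{2\pi}=\id$.
	For $a\le b$, the bracket $[\zeta(P_aw),\zeta(P_bw)]$ lies in $\kk_a$, so
	\begin{equation}
		\{f_a,f_b\}(w)=\pair{P_aw}{[\zeta(P_aw),\zeta(P_bw)]}
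		=\pair{[P_aw,\zeta(P_aw)]}{\zeta(P_bw)}=0 .
	\end{equation}
	The flows thus commute as germs at their common fixed point $o$, and the germ of $s$ has finite order.

	Near $o$, the map $\tau_a^t$ is the identity on $\kk_a$ and equals $\Ad_{\exp(t\zeta_o)}$ on $o+\kk_a^\perp$.
	So $\ud\tau_a^t(o)$ acts on $\g_j$ by $1$ if $2^a\mid j$, and by $e^{\ii jt}$ otherwise.
	Let $j\ne0$ with $\g_j\ne0$, and write $j=2^bj'$ with $j'$ odd.
	Then $b<r$ and $\sum_{a>b}t_a=\pi/2^b$.
	Hence $\ud s(o)$ acts on $\g_j$ by $e^{\ii\pi j'}=-1$.

	Finally, the germ $\sigma=s\circ s$ has some finite order $k$, and its derivative at $o$ is the identity.
	In a chart centred at $o$, the map $\phi=\frac1k\sum_{i=1}^k\sigma^i$ is invertible and satisfies $\phi\circ\sigma=\phi$.
	So $\sigma=\id$.
\end{proof}

\begin{theorem}\label{thm:explicit}
	Let $\Orb$ be a coadjoint orbit of a compact connected Lie group $G$, let $s$ be given by \eqref{eq:s}, and let $X$ be a vector field on $\Orb$.
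	For small $h$ and all $w\in\Orb$, the equation
	\begin{equation}\label{eq:explicit}
		s_x(w)-w=hX(x),\qquad x\in\Orb,
	\end{equation}
	has a unique solution $x$ near $w$.
	The map $w\mapsto W=w+hX(x)$ is the midpoint method of a symmetric symplectic mean.
	In particular, it maps $\Orb$ to $\Orb$, it is $G$-equivariant, self-adjoint, and of order at least two, and it is symplectic when $X$ is Hamiltonian.
\end{theorem}

\begin{proof}
	By Lemmas~\ref{lem:reflection} and~\ref{lem:thimm}, both sides of \eqref{eq:explicit} lie in $T_x\Orb$.
	So it is a system of $\dim\Orb$ equations in $\dim\Orb$ unknowns.
	At $h=0$ it has the solution $x=w$, with Jacobian $2\,\id$.
	The implicit function theorem and compactness give existence and uniqueness.
	Then $W=s_x(w)$ and $x=m(w,W)$, so \eqref{eq:method} holds for the mean of Lemma~\ref{lem:reflection}.
\end{proof}

\begin{corollary}
	Let $H\in C^\infty(\g)$, and apply \eqref{eq:explicit} to $X_H$ on each regular orbit.
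	On any relatively compact invariant open subset of the regular set, and for small $h$, this gives a smooth Poisson map that preserves the orbits.
\end{corollary}

\begin{proof}
	The regular set is the product of a flag manifold and an open Weyl chamber.
	The element $\zeta_o$ is the same for all $o$ in the chamber, so \eqref{eq:explicit} and its solution depend smoothly on the orbit.
	A smooth map that preserves each orbit and its symplectic form is Poisson.
\end{proof}

\begin{example}
	On the unit sphere, $r=1$ and $s_x(w)=2(x\cdot w)x-w$, so Theorem~\ref{thm:explicit} gives \eqref{eq:spherical}.
	For $\mathfrak{so}(3)^n$, the corollary gives the extended spherical midpoint method of \cite{MMV16}.

	For an orbit in $\mathfrak{su}(N)$ with $p$ distinct eigenvalues, $r=\lceil\log_2p\rceil$.
	Number the eigenvalues in increasing order along the imaginary axis, and write matrices in blocks according to the eigenspaces of $x$.
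	Then $P_a$ keeps the blocks $(k,l)$ with $k\equiv l\pmod{2^a}$.
	Up to a scalar matrix, $\zeta(y)$ is obtained from $y$ by replacing the $k$th cluster of eigenvalues with $\ii k$.
\end{example}

\subsection{Relation to the classical midpoint method}

If $m(w,W)=\rho\big(\frac{w+W}2\big)$, then by \eqref{eq:rays} the method \eqref{eq:method} for $X_H$ is the classical midpoint method for $X_{H\circ\rho}$.
We now decide when this happens.
The orbit is called \emph{Hermitian symmetric} if $[\kk^\perp,\kk^\perp]\subset\kk$; examples are products of complex Grassmannians.
The implication (1)$\Rightarrow$(2) below is the compact case of the construction in \cite{Se99}.

\begin{theorem}\label{thm:symmetric}
	The following are equivalent:
	\begin{enumerate}
		\item $\Orb$ is Hermitian symmetric.
		\item $\rho\big(\frac{w+W}2\big)$ is a symplectic mean near $\Delta$.
		\item $R\big(\frac{w+W}2\big)$ is a symplectic mean near $\Delta$, for some smooth map $R$ from a neighbourhood of $\Orb$ to $\Orb$.
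	\end{enumerate}
	In this case every symmetric symplectic mean equals $\rho\big(\frac{w+W}2\big)$ near $\Delta$.
\end{theorem}

\begin{proof}
	(1)$\Rightarrow$(2).
	The algebra $\bigoplus_{j>0}\g_j$ is generated by $\g_1$, and $[\g_1,\g_1]\subset\g_0\cap\g_2=0$.
	So $r=1$, and $s=\Ad_{\exp(\pi\zeta_o)}$ is the orthogonal reflection in $\kk$.
	For $w$ near $o$, the point $\frac12(w+s(w))$ lies in $\kk$, so $\rho$ maps it to $o$.
	The mean of Lemma~\ref{lem:reflection} is therefore the one in (2).

	(2)$\Rightarrow$(3) is trivial.

	(3)$\Rightarrow$(1).
	Apply Proposition~\ref{pro:symmetric} at $o$.
	Here $\mathfrak a\simeq\g/\mathfrak n$ and $\mathfrak h\simeq\kk/\mathfrak n$ for an ideal $\mathfrak n\subset\kk$.
	The operator $\ad o$ annihilates $\mathfrak h$ and preserves $\mathfrak m$.
	So $\mathfrak m$ contains the image of $[o,\g]=\kk^\perp$, and hence $[\kk^\perp,\kk^\perp]\subset\kk$.

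	For uniqueness, Lemma~\ref{lem:liouville} shows that the forms of two symmetric symplectic means differ by $\ud f$, with $f$ invariant under $G$ and odd under $\kappa$.
	Any two nearby points are interchanged by some $s_x$, which is here an element of $\Ad_G$.
	Thus $f=0$, and the means agree near $\Delta$.
\end{proof}

\subsection{Intertwining by quadratic momentum maps}

Let $(S,\omega_S)$ be a symplectic vector space, and let $G$ be a compact connected group of linear symplectic maps of $S$ such that
\begin{equation}\label{eq:jordan}
	\xi\eta\xi\in\g\quad\text{for all }\xi,\eta\in\g .
\end{equation}
We use the inner product $\pair\xi\eta=-\tr(\xi\eta)$ and the momentum map $\Pi\colon S\to\g$ given by $\pair{\Pi(z)}\xi=\frac12\omega_S(\xi z,z)$.
Condition \eqref{eq:jordan} holds for $\mathrm{SO}(N)$, $\mathrm U(N)$, and $\mathrm{Sp}(N)$, acting by left multiplication on $T^*\RR^{N\times N}$, $T^*\CC^{N\times N}$, and $T^*\HH^{N\times N}$, and for products of these.
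In all these cases $\Pi$ is onto.

\begin{theorem}\label{thm:intertwining}
	On every orbit $\Orb\subset\g$ there is a symmetric symplectic mean $m$ with the following property.
	Let $H\in C^\infty(\Orb)$ and $z\in\Pi^{-1}(\Orb)$, and for small $h$ let $z\mapsto Z$ be a step of the classical midpoint method for $X_{H\circ\rho\circ\Pi}$.
	Then
	\begin{equation}
		\Pi(Z)=\Phi_m(hX_H)\big(\Pi(z)\big).
	\end{equation}
	Moreover, $m(w,W)=\rho\big(\frac{w+W}2\big)$ near $\Delta$ if and only if $\Orb$ is Hermitian symmetric.
\end{theorem}

\begin{proof}
	We use the expression $C(\mu,\xi)=(1+\xi)\mu(1-\xi)$ from Viviani's method \cite{Vi20}.
	By \eqref{eq:jordan}, it lies in $\g$ when $\mu,\xi\in\g$.
	Its restriction to $\kk\times\kk^\perp$ has the derivative $(\dot\mu,\dot\xi)\mapsto\dot\mu+[\dot\xi,o]$ at $(o,0)$, which is invertible.
	So, for $w\in\Orb$ near $o$, we can define $W=s(w)$ by
	\begin{equation}\label{eq:cayley}
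		w=C(\mu,-\xi),\qquad W=C(\mu,\xi),\qquad \mu\in\kk,\quad\xi\in\kk^\perp .
	\end{equation}
	Then $W=\Ad_cw$ with $c=(1+\xi)(1-\xi)^{-1}=\exp(2\operatorname{artanh}\xi)$.
	The odd powers of $\xi$ lie in $\g$, so $c\in G$ and $W\in\Orb$.
	The map $s$ is a $K$-equivariant involution near $o$, with $s(o)=o$ and $\ud s(o)=-\id$.
	By \eqref{eq:KKS}, $s^*\omega-\omega=-\ud\pair w{c^{-1}\ud c}$.
	Since $c^{-1}\ud c=2(1+\xi)^{-1}\ud\xi\,(1-\xi)^{-1}$, we have
	\begin{equation}
		\pair w{c^{-1}\ud c}=2\pair\mu{\ud\xi}=0 .
	\end{equation}
	Thus $s$ is a reflection.
	Let $m$ be its mean.

	The definition of $\Pi$ gives $X_{F\circ\Pi}(z)=\nabla F(\Pi(z))z$.
	It also gives
	\begin{equation}
		\pair{\Pi((1+\xi)z)}\eta=\pair{\Pi(z)}{(1-\xi)\eta(1+\xi)}=\pair{C(\Pi(z),\xi)}\eta .
	\end{equation}
	Put $\tilde z=\frac12(z+Z)$, $\mu=\Pi(\tilde z)$, $x=\rho(\mu)$, and $\xi=\frac h2\nabla(H\circ\rho)(\mu)$.
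	The midpoint step reads $z=(1-\xi)\tilde z$, $Z=(1+\xi)\tilde z$.
	So $w=\Pi(z)$ and $W=\Pi(Z)$ are $C(\mu,-\xi)$ and $C(\mu,\xi)$.
	By equivariance we may assume that $x=o$.
	Then $\mu\in\kk$, and $\xi\in\kk^\perp$ because $H\circ\rho$ is constant on $\rho^{-1}(o)$.
	This is \eqref{eq:cayley}, so $m(w,W)=x$.
	By \eqref{eq:rays},
	\begin{equation}
		W-w=2[\xi,\mu]=hX_{H\circ\rho}(\mu)=hX_H(x),
	\end{equation}
	which is \eqref{eq:method}.
	The last statement follows from Theorem~\ref{thm:symmetric}.
\end{proof}

For $G=\mathrm{Sp}(1)^n$ acting on $S=\HH^n$, condition \eqref{eq:jordan} holds, and $\Pi$ is the extended Hopf map up to normalization.
All orbits are then Hermitian symmetric, and the functions $H\circ\rho$ are those that are constant on rays.
In this case Theorem~\ref{thm:intertwining} is the main theorem of \cite{MMV16}.

\section{K\"ahler geometry}\label{sec:kahler}

The mean in \eqref{eq:spherical} is defined unless $W_k=-w_k$ for some $k$.
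In this section we obtain the corresponding domain on every compact orbit.
The centre of $\g$ only translates the orbit, so we may assume that $G$ is semisimple and simply connected.

\subsection{Antipodal pairs}

Write $\pair o\cdot|_{\mathfrak t}=\sum_ac_a\varpi_a$, where the sum runs over those fundamental weights $\varpi_a$ that have a coefficient $c_a>0$.
Let $u_a^0$ be a unit highest weight vector in the irreducible unitary representation of weight $\varpi_a$.
The Hermitian products $(\cdot,\cdot)$ are antilinear in the first argument.
For $w=\Ad_go$ and $W=\Ad_{g'}o$, put $u_a=gu_a^0$ and $u_a'=g'u_a^0$; these vectors are defined up to phases.
We use the standard fact that $w\mapsto([u_a])_a$ embeds $\Orb$ in a product of projective spaces as an orbit of the complexified group, hence as a complex submanifold.

\begin{definition}
	The pair $(w,W)$ is \textbf{antipodal} if $F_a=(u_a,u_a')$ vanishes for some $a$.
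	The dense open set of non-antipodal pairs is denoted $U_*$.
\end{definition}

On $(S^2)^n$, this means that $W_k=-w_k$ for some $k$.

We have $\pair o\xi=\sum_ac_a\im(u_a^0,\xi u_a^0)$ for all $\xi\in\g$.
So \eqref{eq:KKS} becomes $\omega=-\ud\sum_ac_a\im(u_a,\ud u_a)$.
Represent a tangent vector $\dot p$ of $\Orb\times\Orb$ by variations $\dot u_a\perp u_a$ and $\dot u_a'\perp u_a'$.
Define a complex structure by $I(\dot u_a,\dot u_a')=(\ii\dot u_a,-\ii\dot u_a')$.
Then
\begin{equation}\label{eq:kahler}
	\Omega(\dot p,I\dot p)=2\sum_ac_a\big(|\dot u_a|^2+|\dot u_a'|^2\big)>0\qquad\text{for }\dot p\ne0 .
\end{equation}

\begin{lemma}\label{lem:potential}
	The form
	\begin{equation}
		\theta_*=\sum_ac_a\big(\im(u_a,\ud u_a)-\im(u_a',\ud u_a')+\ud\arg F_a\big)
	\end{equation}
	is admissible on $U_*$ and odd under $\kappa$.
	The function $\phi=-\sum_ac_a\log|F_a|$ has compact sublevel sets in $U_*$ and is nondecreasing along the Liouville field $E_*$ of $\theta_*$.
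\end{lemma}

\begin{proof}
	The form does not depend on the phases of $u_a$ and $u'_a$.
	It is $G$-invariant and odd, and $\ud\theta_*=\Omega$.
	On the variations above,
	\begin{equation}
		\theta_*(\dot p)=\sum_ac_a\im\frac{\dot F_a}{F_a},\qquad
		\ud\phi(\dot p)=-\sum_ac_a\re\frac{\dot F_a}{F_a}.
	\end{equation}
	On $\Delta$ we have $\dot F_a=0$, so $\theta_*$ is admissible.
	Replacing $\dot p$ by $I\dot p$ multiplies $\dot F_a$ by $-\ii$.
	Hence $\ud\phi=\theta_*\circ I$, and $E_*\phi=\Omega(E_*,IE_*)\ge0$.
	The sublevel sets are compact because $|F_a|\le1$ and $c_a>0$.
\end{proof}

Up to a constant factor, $\phi$ is Calabi's diastasis.
Now fix any $\Ad$-invariant norm $\|\cdot\|$ on $\g$, and put
\begin{equation}\label{eq:delta}
	\delta=\min\big\{\|W-w\|:\ w,W\in\Orb,\ w\ne W,\ [w,W]=0\big\}.
\end{equation}
Commuting elements can be conjugated into $\mathfrak t$ together.
So $\delta$ is the least distance between two distinct points of the Weyl group orbit of $o$.

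\begin{lemma}\label{lem:gap}
	Every antipodal pair satisfies $\|W-w\|\ge\delta$.
\end{lemma}

\begin{proof}
	The set $A$ of antipodal pairs is compact and disjoint from $\Delta$.
	For $\xi\in\g$, the flow of $IY_\xi$ is induced by $(u_a,u_a')\mapsto(e^{\ii t\xi}u_a,e^{-\ii t\xi}u_a')$.
	Since $\ii\xi$ is Hermitian, this flow preserves $A$.

	Let $N$ be a smooth, strictly convex, invariant function on $\g$.
	Let $p=(w,W)$ minimize $N\circ J$ on $A$, and put $\xi=\nabla N(W-w)$.
	At $p$ we get
	\begin{equation}
		0=\ud(N\circ J)(IY_\xi)=\ud J_\xi(IY_\xi)=\Omega(Y_\xi,IY_\xi).
	\end{equation}
	By \eqref{eq:kahler}, $Y_\xi(p)=0$, so $\Ad_{\exp(tw)}$ fixes $\xi$.
	The map $\nabla N$ is injective and equivariant, so $\Ad_{\exp(tw)}$ also fixes $W-w$.
	Hence $[w,W]=0$.
	The minimum of $N\circ J$ on $A$ is thus at least its minimum over distinct commuting pairs.

	Finally, the norm is a locally uniform limit of such functions $N$: convolve it with a radial mollifier and add $\varepsilon\pair\cdot\cdot$.
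\end{proof}

\subsection{Global means and the optimal chord length}

\begin{theorem}\label{thm:global}
	Let $\Orb$ be a coadjoint orbit of a compact connected Lie group.
	Every symplectic mean $m_0$ on $\Orb$ agrees near $\Delta$ with a symplectic mean $m$ whose domain is $U_*$, and which is symmetric if $m_0$ is.
	For every invariant norm, with $\delta$ as in \eqref{eq:delta}, the following hold.
	\begin{enumerate}
		\item The chord map of $m$ is a diffeomorphism from $\{(w,W)\in\Orb\times\Orb:\|W-w\|<\delta\}$ onto $\{(x,v)\in T\Orb:\|v\|<\delta\}$.
		\item If $|h|\max\|X\|<\delta$, then \eqref{eq:method} has a solution $W$ for every $w\in\Orb$.
		\item The constant $\delta$ in \textup{(1)} is optimal: no symplectic mean is defined at all pairs with $\|W-w\|\le\delta$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	By Lemma~\ref{lem:liouville}, $\theta_{m_0}=\theta_*+\ud f$ with $f$ invariant, on a neighbourhood of a compact set $B=\{\pair JJ\le\varepsilon\}\subset U_*$.
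	Let $\beta$ be a smooth function of $\pair JJ$ that equals $1$ near $\Delta$ and has support in $B$.
	The form $\theta=\theta_*+\ud(\beta f)$ is admissible on $U_*$.
	It equals $\theta_{m_0}$ near $\Delta$, and it is odd if $m_0$ is symmetric.

	Consider a backward trajectory of its Liouville field $E$.
	Since $E(J)=J$, the chord $J$ decays exponentially, so the trajectory never leaves $B$ once it is there.
	Outside $B$ we have $E=E_*$, so until then it stays in a sublevel set of $\phi$.
	It therefore remains in a compact subset of $U_*$ and exists for all negative times.
	As $J\to0$, it enters the basin, which is an open neighbourhood of $\Delta$.
	So the basin is all of $U_*$, and Lemma~\ref{lem:liouville} gives $m$.

	(1) By Lemma~\ref{lem:gap}, the first set lies in $U_*$.
	The chord map embeds it as an open subset of the second.
	This embedding is proper, because the sets $\{\|J\|\le c\}$ with $c<\delta$ are compact.
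	The second set is connected, so the embedding is onto.

	(2) By (1), the maps $x\mapsto\pr_1\chi^{-1}(x,thX(x))$, $0\le t\le1$, are defined on all of $\Orb$.
	They form a homotopy starting at the identity of a closed oriented manifold.
	The map for $t=1$ has degree one, and so it is onto.

	(3) Suppose that some symplectic mean is defined at a commuting pair $(w,W)$, with value $x$.
	Put $\xi=W-w$.
	Then $Y_\xi(w,W)=0$, so $[\xi,x]=0$ by Lemma~\ref{lem:chord}.
	But $\xi$ lies in $T_x\Orb$, which is orthogonal to the centralizer of $x$.
	Hence $\xi=0$.
	No symplectic mean is therefore defined at a pair that attains the minimum in \eqref{eq:delta}.
\end{proof}

For $(S^2)^n$ with the norm $\max_k|w_k|$ we get $\delta=2$, in agreement with the step restriction found for the spherical midpoint method in \cite{MMV17}.
For $\mathfrak{su}(N)$ with the operator norm, $\delta$ is the smallest gap between distinct eigenvalues.
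Applying Theorem~\ref{thm:global} to the mean of Theorem~\ref{thm:explicit}, we obtain on every compact orbit a self-adjoint symplectic midpoint method that is given by \eqref{eq:explicit} for short chords, is defined for all non-antipodal pairs, and attains the optimal chord length.

\end{document}
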